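\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Almost sure jamming in the Lubachevsky--Stillinger algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Lubachevsky--Stillinger algorithm hard balls move, collide and grow until their collisions accumulate. We prove that, on a flat torus or in a convex polytope, almost every run converges to a collectively jammed packing, possibly with rattlers, and that every jammed packing is obtained with positive probability, up to translations of its clusters and rattlers. We also derive the free-volume law for the pressure without any ergodic hypothesis. Jamming can fail for exceptional initial states, and it can fail if the dynamics is modified so as to keep the speeds bounded.
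\end{abstract}

\maketitle

\section{Introduction}

Dense packings of hard balls are a basic model of granular and glassy matter, and a standard way to produce them is the algorithm of Lubachevsky and Stillinger \cite{LS}; see the surveys \cite{PZ,TS10,Torquato}. The same algorithm is used to search for optimal packings in a given container \cite{GL}. One places $N$ balls with masses $m_i>0$ at random in a flat torus or in a convex polytope in $\R^d$, gives them random velocities, and lets the radii grow according to
\[
r_i(t)=r_i(0)+a_it,\quad r_i(0)\ge 0,\quad a_i>0.
\]
The centres $q_i$ move with constant velocities $v_i$ until two balls touch. If $\nn$ is the unit vector pointing from $q_j$ to $q_i$ at that moment, then the new velocities are determined by
\begin{equation}\label{e:LS}
\begin{gathered}
m_i(v_i^+-v_i^-)=-m_j(v_j^+-v_j^-)=J\nn,\\
(v_i^+-v_j^+)\cdot\nn-(a_i+a_j)=-\big[(v_i^--v_j^-)\cdot\nn-(a_i+a_j)\big].
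\end{gathered}
\end{equation}
Thus the impulse $J>0$ reverses the rate of change of the gap between the balls. Collisions with walls follow the same rule. The balls cannot grow forever, so the collision times accumulate at a finite time $T$. The output of the algorithm is the configuration at time $T$.

The output is meant to be \emph{collectively jammed} in the sense of \cite{TS01}: apart from the \emph{rattlers}, which touch nothing, the balls should admit no displacement that opens a contact. However, an accumulation of collisions suggests only that the limiting contacts carry a \emph{stress}, that is, a nonzero system of repulsive forces in equilibrium. This is a weaker property. Stressed packings are the critical points of the packing problem \cite{BBK}, and many of them are saddles. For instance, a straight chain of touching balls which winds around the torus is stressed, although it can buckle. The problem is therefore to decide whether the balls converge at all, given that every collision increases their energy, and whether they can end at a saddle with positive probability.

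To our knowledge this problem has been studied only numerically. Donev, Torquato, Stillinger and Connelly \cite{DTSC} tested outputs of the algorithm by linear programming and found them to be typically jammed. On the other hand, runs with fast growth, in which the velocities were repeatedly rescaled to keep the temperature fixed, were seen in \cite{DTS} to end at stressed packings with too few contacts to be jammed. Atkinson, Zhang, Hopkins and Torquato \cite{AZHT} found that outputs with about $10^3$ discs often fail a rigorous jamming test, and Torquato \cite{Torquato} points out that such protocols come with no guarantee of jamming. The rigorous results closest to the problem concern either static packings \cite{Connelly82,Connelly08,BBK} or the number of collisions of balls with fixed radii \cite{Vaserstein,Illner,BFK}. The divergence of the pressure is described by the free-volume law of Salsburg and Wood \cite{SW}. It is derived from equilibrium averages near a packing which is assumed to be jammed, and it was checked numerically in \cite{DTS}.

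We solve the problem for the dynamics \eqref{e:LS}, in every dimension and for every number of balls, with arbitrary masses and growth rates. The main result is Theorem~\ref{th:balls}. It states that almost every run converges to a jammed packing and that, conversely, all jammed packings occur. In particular, the largest possible radii are reached with positive probability.

In Section~\ref{s:2} we study individual trajectories of billiards with growing cylindrical scatterers. Theorem~\ref{th:conv} shows that every trajectory without grazing or multiple collisions converges to a stressed packing at the rate $O(T-t)$, while its energy grows like $(T-t)^{-2}$. The proof uses a virial quantity of the kind employed in \cite{Vaserstein,Illner}, an error bound from optimization theory \cite{BO,MT}, and a convex function modelled on the one that Graf \cite{Graf} introduced in $N$-body scattering.

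Section~\ref{s:3} deals with typical trajectories. Their density solves a transport equation with a conservative boundary condition. For such equations an integrable subinvariant density rules out any loss of mass, see \cite[Section~4]{TK}. Here the invariant density is constant and not integrable, and all the mass is lost. Domination by this density still determines where the loss occurs, because the states from which a saddle is approached fill a set of vanishing volume. Volume estimates of this type were used for collisions in the $n$-body problem by Saari \cite{Saari} and by Fleischer and Knauf \cite{FK}.

In Section~\ref{s:4} we return to hard balls and obtain the main result, a lower bound on the number of contacts, and the free-volume law. The examples in Section~\ref{s:5} show that exceptional runs exist, and that any rescaling which keeps the speeds bounded at a fixed growth rate can make the algorithm stall near a saddle.

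\section{Billiards with growing cylindrical scatterers}\label{s:2}

Let $V$ be a finite-dimensional Euclidean space with inner product $\langle\cdot,\cdot\rangle$. We write $\Pi_X$ for the orthogonal projection onto a subspace $X$. Let $D\subseteq V$ be a closed convex polyhedron with nonempty interior, and let $\CC$ be a countable set, whose elements we call \emph{bonds}. With each bond $c$ we associate a non-constant affine map $\ell_c\colon V\to\R^d$ which vanishes somewhere, and a function
\[
\sigma_c(t)=\sigma_c(0)+\gamma_ct,\quad \sigma_c(0)\ge0,\quad \gamma_c>0 .
\]
The linear part of $\ell_c$ is denoted by $u\mapsto u_c$. For two balls, $\ell_c(q)$ will be the vector joining the centres and $\sigma_c(t)$ the sum of the radii. The configuration space at time $t\ge0$ is
\[
Q_t=\{q\in D: |\ell_c(q)|\ge\sigma_c(t)\text{ for all }c\in\CC\}.
\]
The \emph{contacts} of $q\in Q_t$ are the elements of $\CC(t,q)=\{c:|\ell_c(q)|=\sigma_c(t)\}$, and $Q_t^0$ is the set of $q\in Q_t$ without contacts. If $\ell_c(q)\ne0$, we put $\nn_c(q)=\ell_c(q)/|\ell_c(q)|$ and denote by $\nu_c(q)\in V\setminus\{0\}$ the gradient of $|\ell_c|$ at $q$, so that
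\[
\langle\nu_c(q),u\rangle=\nn_c(q)\cdot u_c,\quad u\in V.
\]
The following conditions are in force in this section and the next.

\begin{assumption}\label{a:main}
\leavevmode
\begin{enumerate}[(i)]
\item\label{a:fin} Only finitely many different linear parts $u\mapsto u_c$ and functions $\sigma_c$ occur. For each $r>0$, only finitely many bonds satisfy $\inf_{|q|\le r}|\ell_c(q)|\le r$. At each point of $\partial D$ some $\ell_c$ vanishes.
\item\label{a:comp} Either $D$ is compact, in which case we put $L=\{0\}$, or $D=V$ and the translations by a full lattice $L\subset V$ permute the pairs $(\ell_c,\sigma_c)$.
\item\label{a:empty} The set $Q_t$ is empty for large $t$.
\item\label{a:trans} If $t>0$ and $c\ne c'$ are contacts of $q\in Q_t$, then $\nu_c(q)/\gamma_c\ne\nu_{c'}(q)/\gamma_{c'}$.
\end{enumerate}
\end{assumption}

A \emph{packing} is a pair $(T,q^*)$ with $T>0$ and $q^*\in Q_T$. For such a pair $q^*$ lies in the interior of $D$, and we abbreviate
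\[
\CC^*=\CC(T,q^*),\quad \nn_c^*=\nn_c(q^*),\quad \nu_c^*=\nu_c(q^*).
\]
A \emph{stress} is a nonzero family $\omega_c\ge0$, $c\in\CC^*$, such that $\sum_c\omega_c\nu_c^*=0$. The packing is \emph{stressed} if it has a stress. It is \emph{jammed} if $\CC^*\neq\emptyset$ and, for every $u\in V$,
\begin{equation}\label{d:jam}
\langle\nu_c^*,u\rangle\ge0\ \text{ for all }c\in\CC^*\quad\Longrightarrow\quad u_c=0\ \text{ for all }c\in\CC^*.
\end{equation}

We now define the \emph{motion} $(q(t),v(t))$ which starts at time $0$ from a state in $Q_0^0\times V$. The point $q(t)$ moves with constant velocity until it first has a contact. Suppose that at this time there is exactly one contact $c$ and that $\langle\nu_c,v^-\rangle<\gamma_c$, where $\nu_c=\nu_c(q(t))$. Then the motion continues with the velocity $v^+$ determined by
\begin{equation}\label{e:coll}
v^+=v^-+J\nu_c,\quad \langle\nu_c,v^++v^-\rangle=2\gamma_c ,
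\end{equation}
and the impulse $J$ is positive. Otherwise the collision is multiple or grazing, and the motion is stopped. A motion which is never stopped is called \emph{regular}, and so is its initial state. By Assumption~\ref{a:main}\eqref{a:empty}, a regular motion has infinitely many collision times $t_1<t_2<\ldots$, and its \emph{lifetime} $T=\lim t_j$ is finite. We denote the corresponding bonds and impulses by $c_j$ and $J_j$, and take $v$ to be right-continuous.

Two identities will be used repeatedly. By \eqref{e:coll}, the jump of the energy $E=|v|^2/2$ at a collision is
\begin{equation}\label{e:energy}
\Delta E=\gamma_cJ>0.
\end{equation}
Next, for a given number $T$ put
\[
s=T-t,\quad w(t)=q(t)+sv(t).
\]
The function $w$ is constant between collisions and jumps by $sJ\nu_c$ at a collision. For every $p\in V$ we have $\langle\nu_c,q-p\rangle=\sigma_c(t)-\nn_c\cdot\ell_c(p)$ at the collision, and so \eqref{e:coll} gives
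\begin{equation}\label{e:virial}
\Delta\tfrac12|w-p|^2=sJ\big(\sigma_c(T)-\nn_c\cdot\ell_c(p)\big).
\end{equation}
Below, $C$ denotes positive constants which may depend on the motion, but not on $t$.

\begin{theorem}\label{th:conv}
For every regular motion with lifetime $T$ there exist $q^*\in Q_T$ and $\EE>0$ such that
\begin{equation}\label{e:rates}
q(t)=q^*+O(s),\quad E(t)=\EE s^{-2}+O(s^{-1})\quad\text{as }t\uparrow T.
\end{equation}
The packing $(T,q^*)$ is stressed. More precisely, if $\mathcal{J}_c(t)$ is the sum of the impulses on the bond $c$ up to time $t$, then $(\mathcal{J}_c(t)/E(t))_{c\in\CC^*}$ stays bounded as $t\uparrow T$, and each of its limit points is a stress.
\end{theorem}

We say that the motion \emph{ends} at $(T,q^*)$. By \eqref{e:rates} the curve $q$ has infinite length, so a bound on the speed alone cannot prove that it converges. The proof needs three lemmas. The first is a case of the error bound for concave constraints \cite{BO,MT}, and we include its short proof.

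\begin{lemma}\label{l:error}
If $T>0$ and $Q_T\ne\emptyset$, then there is $C_0>0$ such that $\dist(q,Q_T)\le C_0(T-t)$ for all $t\in[0,T]$ and $q\in Q_t$.
\end{lemma}

\begin{proof}
Otherwise there are $\theta_k\in[0,T]$ and $q^k\in Q_{\theta_k}$ with $\eta_k:=\dist(q^k,Q_T)>k(T-\theta_k)$. The function $\dist(\cdot,Q_T)$ is bounded on $D$, so $\theta_k\to T$. After translating by elements of $L$ and passing to a subsequence, we have $q^k\to q^*\in Q_T$, and hence $\eta_k\to0$. Near $q^*$, the set $Q_T$ is the zero set of
\[
P(p)=\Big(\sum_{c\in\CC^*}h_c(p)_+^2\Big)^{1/2},\quad\text{where } h_c(p)=\sigma_c(T)-|\ell_c(p)| .
\]
For large $k$ we have $0<P(q^k)\le C(T-\theta_k)$, so $\varepsilon_k=2P(q^k)/\eta_k$ is positive and tends to $0$. Let $p^k$ minimize $P(p)+\varepsilon_k|p-q^k|$ over $p\in V$. Comparison with $p=q^k$ gives $|p^k-q^k|\le\eta_k/2$. Hence $p^k\to q^*$ and $P(p^k)>0$. Thus $P$ is differentiable at $p^k$, and minimality yields
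\[
\Big|\sum_{c\in\CC^*}\omega_c^k\nu_c(p^k)\Big|=|\nabla P(p^k)|\le\varepsilon_k,\quad\text{where }\omega_c^k=\frac{h_c(p^k)_+}{P(p^k)} .
\]
Along a subsequence the unit vectors $\omega^k$ converge to a stress $\omega$ of $(T,q^*)$. The concave function $\sum_c\omega_ch_c$ vanishes at $q^*$ together with its gradient, so it is nowhere positive. But $\omega_c>0$ implies $h_c(p^k)>0$ for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{l:speed}
Along a regular motion with lifetime $T$ the function $s^2E(t)$ is bounded, and
\begin{equation}\label{e:slow}
\sup_{t\le t'\le t+s/2}|q(t')-q(t)|\to0\quad\text{as }t\uparrow T.
\end{equation}
\end{lemma}

\begin{proof}
The set $Q_T$ is nonempty by compactness. We compare $w$ with a polygonal path which follows $q$ and has its vertices in $Q_T$. Put $R=4C_0$ and fix $\tau_0\in[T/2,T)$; the constants $C$ in this proof do not depend on $\tau_0$. Given $\tau_k$, put $s_k=T-\tau_k$, and let $\tau_{k+1}$ be the first time $t>\tau_k$ at which
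\[
|q(t)-q(\tau_k)|=Rs_k\quad\text{or}\quad t-\tau_k=s_k/48 .
\]
Since $q$ is continuous on $[0,T)$, we have $\tau_k\to T$. By Lemma~\ref{l:error} there are $p_k\in Q_T$ with $|p_k-q(\tau_k)|\le Rs_k/4$. Let $p(t)$ be affine on each interval $[\tau_k,\tau_{k+1}]$, with $p(\tau_k)=p_k$, and write
\[
\delta_k=\tau_{k+1}-\tau_k,\quad \alpha_k=q(\tau_{k+1})-q(\tau_k),\quad \beta_k=p_{k+1}-p_k .
\]
Then $|\beta_k-\alpha_k|\le Rs_k/2$ and $|\beta_k|\le3Rs_k/2$. For $t\in[\tau_k,\tau_{k+1}]$, the points $p_k$, $p_{k+1}$ and $p(t)$ are within distance $3Rs_k$ of $q(t)$.

Consider $H(t)=|w(t)-p(t)|^2/2$ on $(\tau_k,\tau_{k+1}]$. Integration by parts gives
\[
\int_{\tau_k}^{\tau_{k+1}}(w-p)\,dt=s_{k+1}\alpha_k+\int_{\tau_k}^{\tau_{k+1}}\big(q(t)-q(\tau_k)\big)\,dt+\int_{\tau_k}^{\tau_{k+1}}(q-p)\,dt .
\]
Between collisions $H'=-\langle\beta_k,w-p\rangle/\delta_k$. Therefore
\begin{equation}\label{e:cont}
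\int_{\tau_k}^{\tau_{k+1}}H'\,dt\le-\frac{s_{k+1}\langle\alpha_k,\beta_k\rangle}{\delta_k}+6R^2s_k^2\le-\frac{s_k|\alpha_k|^2}{8\delta_k}+C\delta_k .
\end{equation}
To check the last inequality, suppose first that $|\alpha_k|=Rs_k$. Then $\langle\alpha_k,\beta_k\rangle\ge|\alpha_k|^2/2$, $s_{k+1}\ge s_k/2$ and $6\le s_k/(8\delta_k)$. In the remaining case $\delta_k=s_k/48$, and each of the three terms other than $C\delta_k$ is $O(s_k^2)$.

At a collision at time $t\in(\tau_k,\tau_{k+1}]$ and for $p\in\{p_k,p_{k+1}\}$ we have
\[
2\sigma_c(t)\,\nn_c\cdot\ell_c(p)=|\ell_c(p)|^2+\sigma_c(t)^2-|(p-q(t))_c|^2\ge2\sigma_c(t)\sigma_c(T)-Cs^2 .
\]
By taking a convex combination we obtain $\sigma_c(T)-\nn_c\cdot\ell_c(p(t))\le Cs^2$. Hence $\Delta H\le Cs^3\Delta E$, by \eqref{e:energy} and \eqref{e:virial}. Let $M_m$ be the supremum of $s^2E(t)$ on $[\tau_0,\tau_m]$. Then
\[
\int_{(\tau_0,\tau_m]}s^3\,dE\le s_m^3E(\tau_m)+3\int_{\tau_0}^{\tau_m}s^2E\,dt\le4s_0M_m,
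\]
and together with \eqref{e:cont} this gives
\begin{equation}\label{e:sum}
H(\tau_m)+\sum_{k<m}\frac{s_k|\alpha_k|^2}{8\delta_k}\le H(\tau_0)+C+Cs_0M_m .
\end{equation}
We have $s_k^2E(\tau_k)=|w(\tau_k)-q(\tau_k)|^2/2\le2H(\tau_k)+C$. Since $E$ is nondecreasing, we also have $M_m\le2\max_{k\le m}s_k^2E(\tau_k)$. Thus $M_m\le4H(\tau_0)+C+Cs_0M_m$. If $\tau_0$ is chosen close enough to $T$, it follows that $\sup_mM_m<\infty$, which is the first assertion.

Now \eqref{e:sum} shows that $\sum_ks_k|\alpha_k|^2/\delta_k<\infty$. Let $t\ge\tau_0$. The intervals $[\tau_k,\tau_{k+1}]$ which meet $[t,t+s/2]$ satisfy $s/2\le s_k\le2s$, so the sum of $\delta_k/s_k$ over them is at most $4$. By the Cauchy--Schwarz inequality, the supremum in \eqref{e:slow} is at most
\[
4Rs+2\Big(\sum_{k:\,s_k\le2s}\frac{s_k|\alpha_k|^2}{\delta_k}\Big)^{1/2},
\]
which tends to $0$.
\end{proof}

The third lemma says that, near a packing, the distance from it is a convex function of time up to an error $O(s)$. The construction by a maximum over a family of subspaces follows Graf \cite{Graf}.

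\begin{lemma}\label{l:convex}
Let $(T,q^*)$ be a packing. There is a function $G$ on $V\times(0,\infty)$ with
\begin{equation}\label{e:G}
|x|\le G(x,s)\le|x|+Cs
\end{equation}
such that, along any motion, $G(q(t)-q^*,T-t)$ is convex on each subinterval of $[0,T)$ on which the motion is defined and all collisions occur on bonds in $\CC^*$.
\end{lemma}

\begin{proof}
For $c\in\CC^*$ let $Y_c=\R\nu_c^*$ and $Z_c=\{u:u_c=0\}^\perp$. We call these subspaces generators. Let $\mathcal{X}$ be the finite family of all sums of generators, including $\{0\}$. Choose $C_1\ge1$ such that
\begin{gather*}
|\Pi_{X+Y}u|\le C_1(|\Pi_Xu|+|\Pi_Yu|),\quad |u_c|\le C_1|u|,\quad \gamma_c\le C_1,\\
|\Pi_{Y_c}u|\le C_1|\nn_c^*\cdot u_c|,\quad |\Pi_{Z_c}u|\le C_1|u_c|
\end{gather*}
for all $X,Y\in\mathcal{X}$, $c\in\CC^*$ and $u\in V$. Take $B>1$ with $\sqrt{B^2-1}\ge C_1(1+3C_1^2)$ and define
\[
G=\max_{X\in\mathcal{X}}G_X,\quad G_X(x,s)=\big(|x-\Pi_Xx|^2+B^{2\dim X}s^2\big)^{1/2}.
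\]
This function satisfies \eqref{e:G}. It is convex in $(x,s)$, and hence convex along each free flight. It remains to show that its time derivative does not decrease at a collision.

Consider a collision on $c\in\CC^*$ at time $t$. Let $x=q(t)-q^*$, let $X$ realize the maximum at $(x,s)$, and put $y=x-\Pi_Xx$. Since $G\ge G_X$, with equality at time $t$, the jump of the derivative of $G$ is at least that of $G_X$, which equals $J\,\nn_c\cdot y_c/G_X$. So we have to prove that $\nn_c\cdot y_c\ge0$.

Let $r=B^{\dim X}s\ge s$. The inequality $G_{\{0\}}\le G_X$ gives $|\Pi_Xx|\le r$, so that $|x_c-y_c|\le C_1r$. If a generator $Y$ is not contained in $X$, then $G_{X+Y}\le G_X$ gives $|\Pi_{X+Y}x|\ge\sqrt{B^2-1}\,r$, and therefore
\begin{equation}\label{e:far}
|\Pi_Yx|\ge3C_1^2r .
\end{equation}
Note also that $x_c=\sigma_c(t)\nn_c-\sigma_c(T)\nn_c^*$. There are three cases.

If $Z_c\subseteq X$, then $y_c=0$.

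If $Y_c\subseteq X$ and $Z_c\not\subseteq X$, then $\nn_c^*\cdot y_c=0$, and $|x_c|\ge3C_1r$ by \eqref{e:far}. Hence
\[
\sigma_c(t)\,\nn_c\cdot y_c=x_c\cdot y_c\ge|x_c|(|x_c|-C_1r)\ge0 .
\]

If $Y_c\not\subseteq X$, then $|\nn_c^*\cdot x_c|\ge3C_1r$ by \eqref{e:far}. Moreover, $\nn_c^*\cdot x_c\le0$ and
\[
(\nn_c+\nn_c^*)\cdot x_c=-\gamma_cs(1+\nn_c\cdot\nn_c^*)\ge-2C_1r .
\]
Thus $\nn_c\cdot x_c\ge C_1r$, and again $\nn_c\cdot y_c\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Choose times $\theta_k'\uparrow T$ and $\lambda_k\in L$ such that $q(\theta_k')-\lambda_k\to q^*\in Q_T$. There is $\rho>0$ such that $\CC(t,q)\subseteq\CC^*$ whenever $t\le T$, $q\in Q_t$ and $|q-q^*|\le\rho$. For large $k$ let $\theta_k\ge0$ be the smallest time such that $|q(t)-\lambda_k-q^*|\le\rho$ on $[\theta_k,\theta_k']$. By Lemma~\ref{l:convex}, applied to the translated motion, the function
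\[
g_k(t)=G(q(t)-\lambda_k-q^*,T-t)
\]
is convex on $[\theta_k,\theta_k']$. Moreover, $g_k(\theta_k')\to0$.

Suppose that $\theta_k\to T$ along a subsequence. Then $|q(\theta_k)-\lambda_k-q^*|=\rho$ and $g_k(\theta_k)\to\rho$. At the midpoint $\theta_k''$ of $[\theta_k,\theta_k']$ we get $g_k(\theta_k'')\le\rho/2+o(1)$, and so $|q(\theta_k'')-q(\theta_k)|\ge\rho/2-o(1)$. This contradicts \eqref{e:slow}. Hence there is $\theta<T$ with $\theta_k\le\theta$ for all $k$. It follows that the sequence $\lambda_k$ is bounded. After passing to a subsequence and translating $q^*$, we may assume that $\lambda_k=0$. Letting $k\to\infty$ in the convexity inequality on $[\theta,\theta_k']$, we obtain
\[
|q(t)-q^*|\le\frac{T-t}{T-\theta}\,G(q(\theta)-q^*,T-\theta),\quad\theta\le t<T .
\]
This is the first part of \eqref{e:rates}. All collisions after time $\theta$ occur on bonds in $\CC^*$, and at these collisions
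\begin{equation}\label{e:normals}
|\nn_c-\nn_c^*|+|\nu_c-\nu_c^*|\le Cs .
\end{equation}

By \eqref{e:energy} and Lemma~\ref{l:speed}, the impulses in $[t,t+s/2]$ add up to at most $Cs^{-2}$. Summation over dyadic intervals gives
\begin{equation}\label{e:dyadic}
\sum_{t_j\le t}(T-t_j)J_j\le Cs^{-1},\quad\sum_{t_j>t}(T-t_j)^3J_j\le Cs .
\end{equation}
After time $\theta$, formula \eqref{e:virial} with $p=q^*$ reads
\[
\Delta\tfrac12|w-q^*|^2=\tfrac12sJ\sigma_c(T)|\nn_c-\nn_c^*|^2\in[0,Cs^3J].
\]
Hence $|w-q^*|^2/2$ is nondecreasing on $[\theta,T)$ and equals $\EE+O(s)$ for some $\EE\ge0$. We have $\EE>0$, because $w$ jumps at every collision and so cannot be identically equal to $q^*$. Since $s^2E=|w-q|^2/2=|w-q^*|^2/2+O(s)$, the second part of \eqref{e:rates} follows.

Finally, summing \eqref{e:energy} and \eqref{e:coll} over the collisions up to time $t$ and using \eqref{e:normals} and \eqref{e:dyadic}, we find
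\[
\sum_{c\in\CC^*}\gamma_c\mathcal{J}_c(t)=E(t)+O(1),\quad\sum_{c\in\CC^*}\mathcal{J}_c(t)\nu_c^*=v(t)+O(s^{-1})=O(s^{-1}).
\]
Division by $E(t)$ proves the assertion about stresses.
\end{proof}

\section{Limits of typical motions}\label{s:3}

For $t>0$ let $\mathcal{D}_t$ be the open set of initial states whose motion is defined up to time $t$ and has no contact at time $t$. Let $\phi_t\colon\mathcal{D}_t\to Q_t^0\times V$ map the initial state to $(q(t),v(t))$. We first record Liouville's theorem in our setting.

\begin{lemma}\label{l:Liouville}
Almost every initial state is regular. For each $t>0$ the map $\phi_t$ is injective and preserves Lebesgue measure, and its range has full measure in $Q_t^0\times V$.
\end{lemma}

\begin{proof}
In the space of triples $(t,q,v)$, free motion is the flow of the divergence-free field $(1,v,0)$. Hence free flight between transversal hypersurfaces preserves the flux of this field. The flux through $\{t=\mathrm{const}\}$ is Lebesgue measure. The flux through $\{|\ell_c(q)|=\sigma_c(t)\}$ is $|\langle\nu_c,v\rangle-\gamma_c|\,dv$ times a measure in $(t,q)$. It is preserved by \eqref{e:coll}, which is the reflection of $v$ in the hyperplane $\langle\nu_c,v\rangle=\gamma_c$. Consequently $\phi_t$, as well as the map from the initial state to the state just after the $j$th collision, is a local diffeomorphism which preserves these measures. These maps are injective because the motion can be retraced.

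By Assumption~\ref{a:main}\eqref{a:trans}, the triples with $t>0$ and a multiple or grazing contact are covered by countably many submanifolds of codimension two. The triples with $t=0$ and $q\in Q_0\setminus Q_0^0$ are covered by countably many submanifolds of codimension at least two. The free orbits which meet any of these submanifolds fill a null set. By Fubini's theorem in flow boxes, they cross each transversal hypersurface in a set of zero flux. By induction on the number of collisions, almost every initial state is regular. In the same way, the backward motion from almost every state at time $t$ avoids all these triples.

It remains to show that the collisions of such a backward motion cannot accumulate at a time $T\in[0,t)$. Suppose that they do. By \eqref{e:energy} the speed is bounded on $(T,t]$, so $q$ and $w$ have a common limit $q^*\in Q_T$ at $T$. The collisions close to $T$ occur on contacts of $q^*$, and now $s<0$. Thus \eqref{e:virial} shows that $|w-q^*|$ is nonincreasing just to the right of $T$. Since it tends to $0$ at $T$, it vanishes there identically. This is impossible, because $w$ jumps at every collision.
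\end{proof}

For a stressed packing $(T,q^*)$ let $S\subseteq\CC^*$ be the union of the supports of its stresses. A sum of stresses is a stress, so $S$ is itself the support of a stress. We define the subspaces
\begin{equation}\label{d:FU}
\begin{split}
F&=\{u\in V:\langle\nu_c^*,u\rangle=0\text{ for }c\in S\},\\
U&=\{u\in V: u_c=0\text{ for }c\in S,\ \langle\nu_c^*,u\rangle=0\text{ for }c\in\CC^*\}\subseteq F .
\end{split}
\end{equation}
The next lemma collects standard facts from rigidity theory. Its last part is proved with the stress energy of Connelly \cite{Connelly82}.

\begin{lemma}\label{l:stress}
Let $(T,q^*)$ be a stressed packing.
\begin{enumerate}[\upshape(i)]
\item\label{i:e} There is $e\in F$ with $\langle\nu_c^*,e\rangle\ge2$ for all $c\in\CC^*\setminus S$.
\item\label{i:UF} If $U=F$, then $(T,q^*)$ is jammed.
\item\label{i:uni} If $(T,q^*)$ and another packing $(T',q')$ have stresses with the same support, then $T=T'$ and $\ell_c(q^*)=\ell_c(q')$ for all $c$ in that support. In particular, stressed packings exist for only finitely many values of $T$.
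\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the cone of all $u$ with $\langle\nu_c^*,u\rangle\ge0$ for $c\in\CC^*$. Pairing with a stress whose support is $S$ shows that $\mathcal{K}\subseteq F$. If $c\in\CC^*\setminus S$, then $-\nu_c^*$ is not a nonnegative combination of the vectors $\nu_{c'}^*$, $c'\in\CC^*$. By Farkas' lemma there is $u\in\mathcal{K}$ with $\langle\nu_c^*,u\rangle>0$. A multiple of the sum of these vectors proves \eqref{i:e}. If $U=F$, then $e\in U$, so $S=\CC^*$, and the inclusion $\mathcal{K}\subseteq U$ gives \eqref{d:jam}.

In \eqref{i:uni} we may assume by symmetry that $T'\le T$. Let $\omega$ be the given stress of $(T,q^*)$. The quadratic function $\sum_c\omega_c|\ell_c|^2/\sigma_c(T)$ has a critical point at $q^*$, and therefore
\[
\sum_c\frac{\omega_c}{\sigma_c(T)}\big(\sigma_c(T')^2-\sigma_c(T)^2\big)=\sum_c\frac{\omega_c}{\sigma_c(T)}|\ell_c(q')-\ell_c(q^*)|^2 .
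\]
The left side is nonpositive, so both sides vanish. For the last assertion, translate each packing into a fixed compact set. By Assumption~\ref{a:main}, only finitely many supports are then possible.
\end{proof}

By Theorem~\ref{th:conv} the speed is of order $s^{-1}$. We now show that the components of the velocity in $F$ and in $U$ are much smaller.

\begin{lemma}\label{l:small}
If a regular motion ends at $(T,q^*)$, then
\[
|\Pi_Uv(t)|=O(\log(1/s)),\quad\int_t^{t+s/2}|\Pi_Fv(t')|^2\,dt'=O(1)\quad\text{as }t\uparrow T .
\]
\end{lemma}

\begin{proof}
Let $e$ be as in Lemma~\ref{l:stress}. By \eqref{e:normals}, at all sufficiently late collisions we have $\langle\nu_c,e\rangle\ge1$ if $c\notin S$ and $|\langle\nu_c,e\rangle|\le Cs$ if $c\in S$. Summing the jumps of $\langle e,v\rangle$ and using \eqref{e:dyadic}, we get
\begin{equation}\label{e:weak}
\sum_{t_j\le t,\ c_j\notin S}J_j\le C+C|v(t)|+C\sum_{t_j\le t}(T-t_j)J_j\le Cs^{-1}.
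\end{equation}
Let $u\in U$. Then $\langle u,v\rangle$ does not jump at collisions on $S$, and it jumps by at most $Cs|u|J$ at the other late collisions. By \eqref{e:weak} it changes by at most $C|u|$ on $[t,t+s/2]$. This gives the first estimate.

Now let $y(t)=\Pi_F(q(t)-q^*)$. By \eqref{e:rates} we have $y=O(s)$, and $\langle y,v\rangle$ is bounded. Between collisions the derivative of $\langle y,v\rangle$ is $|\Pi_Fv|^2$. Its jump $J\langle\nu_c,y\rangle$ at a collision is $O(sJ)$. If $c\in S$, the jump equals $J\langle\nu_c-\nu_c^*,y\rangle=O(s^2J)$. On $[t,t+s/2]$ the total impulse is $O(s^{-2})$, and the total impulse outside $S$ is $O(s^{-1})$ by \eqref{e:weak}. Hence the jumps add up to $O(1)$, which gives the second estimate.
\end{proof}

We can now prove that saddles are almost never reached.

\begin{theorem}\label{th:ae}
For almost every initial state the motion is regular and ends at a jammed packing.
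\end{theorem}

\begin{proof}
By Lemma~\ref{l:Liouville} and Theorem~\ref{th:conv}, it suffices to consider regular motions which end at a stressed packing that is not jammed. By Lemma~\ref{l:stress}\eqref{i:uni} there are countably many possibilities for the triple $(T,\CC^*,S)$. Fix one of them, and fix a ball in $V$. The points $q^*$ of this ball for which $(T,q^*)$ is a packing that has the given sets $\CC^*$ and $S$ and is not jammed form a semialgebraic set. Every semialgebraic set is a finite union of smooth submanifolds \cite[Proposition 2.9.10]{BCR}. Let $M$ be one of these submanifolds and let $M_0\subseteq M$ be compact. It is enough to show that the initial states whose motion ends in $\{T\}\times M_0$ form a null set.

On $M$ the functions $|\ell_c|$, $c\in\CC^*$, are constant. By Lemma~\ref{l:stress}\eqref{i:uni}, so are the maps $\ell_c$, $c\in S$. Hence the space $F$ is the same at all points of $M$, and the tangent space $\mathrm{T}_{q^*}M$ is contained in the space $U$ associated with $q^*$. By Lemma~\ref{l:stress}\eqref{i:UF},
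\[
m:=\dim M<f:=\dim F .
\]

For $K\in\mathbb{N}$ and small $s=T-t>0$, let $A_K(t)$ be the compact set of all $(q,v)\in V\times V$ for which there is $q^*\in M_0$ with
\[
|q-q^*|\le Ks,\quad|v|\le Ks^{-1},\quad|\Pi_Fv|\le Ks^{-1/2},\quad|\Pi_{\mathrm{T}_{q^*}M}v|\le K\log(1/s).
\]
Cover $M_0$ by $O(s^{-m})$ balls of radius $s$ with centres $p\in M_0$. If $q^*$ lies in the ball with centre $p$, then $|q-p|\le(K+1)s$. Since the projection onto the tangent space is a Lipschitz function on $M_0$, we also have $|\Pi_{\mathrm{T}_pM}v|\le K\log(1/s)+C$. We decompose $v$ along $\mathrm{T}_pM$, along its orthogonal complement in $F$, and along $F^\perp$. With $n=\dim V$ this gives
\begin{equation}\label{e:volume}
\begin{split}
\Leb(A_K(t))&\le Cs^{-m}\,s^{n}\,\log^m(1/s)\,s^{-(f-m)/2}\,s^{-(n-f)}\\
&=Cs^{(f-m)/2}\log^m(1/s),
\end{split}
\end{equation}
where $C$ depends on $K$ and $M_0$. The right side tends to $0$ as $t\uparrow T$.

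Let $I_k=[T-2^{-k},T-2^{-k-1}]$. For an initial state $z$ let $\chi_{K,k}(z)$ be the proportion of times $t\in I_k$ for which $z\in\mathcal{D}_t$ and $\phi_t(z)\in A_K(t)$. By Fubini's theorem, Lemma~\ref{l:Liouville} and \eqref{e:volume},
\[
\int\chi_{K,k}(z)\,dz\le\sup_{t\in I_k}\Leb(A_K(t))\to0\quad\text{as }k\to\infty .
\]
By Fatou's lemma, almost every $z$ satisfies $\liminf_k\chi_{K,k}(z)=0$ for all $K$. On the other hand, suppose that the motion of $z$ ends in $\{T\}\times M_0$. Then Theorem~\ref{th:conv}, Lemma~\ref{l:small} and Chebyshev's inequality provide a $K$ such that $\chi_{K,k}(z)\ge1/2$ for all large $k$. Hence such $z$ form a null set.
\end{proof}

For the converse we need the known fact that a jammed packing traps the nearby configurations, compare \cite{Connelly08,DTS}. Let $(T,q^*)$ be a packing, $q\in Q_t$ and $x=q-q^*$. The inequality $|\ell_c(q)|\le\sigma_c(T)+\nn_c^*\cdot x_c+|x_c|^2/(2\sigma_c(T))$ gives
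\begin{equation}\label{e:second}
-\langle\nu_c^*,x\rangle\le\gamma_c(T-t)+\frac{|x_c|^2}{2\sigma_c(T)},\quad c\in\CC^* .
\end{equation}

\begin{lemma}\label{l:trap}
Let $(T,q^*)$ be jammed. There are $\rho,C>0$ such that if $q\in Q_t$ and $|q-q^*|\le\rho$, then $t\le T$, $\CC(t,q)\subseteq\CC^*$, and $|\ell_c(q)-\ell_c(q^*)|\le C(T-t)$ for all $c\in\CC^*$.
\end{lemma}

\begin{proof}
By \eqref{d:jam} and homogeneity there is $\kappa>0$ such that
\[
\max_{c\in\CC^*}\big(-\langle\nu_c^*,u\rangle\big)\ge\kappa\max_{c\in\CC^*}|u_c|,\quad u\in V .
\]
Let $\xi=\max_{c\in\CC^*}|x_c|$. By \eqref{e:second} we have $\kappa\xi\le\gamma_c(T-t)+C\xi^2$ for some $c\in\CC^*$. If $\rho$ is small, then $\kappa\xi/2\le\gamma_c(T-t)$, which gives the first and third assertions. The second holds for small $\rho$ because $t\le T$.
\end{proof}

\begin{theorem}\label{th:converse}
Let $(T,q^*)$ be jammed and let $\varepsilon>0$. For a set of initial states of positive measure, the motion is regular and ends at a packing $(T,q')$ with
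\[
|q'-q^*|\le\varepsilon,\quad\CC(T,q')=\CC^*,\quad\ell_c(q')=\ell_c(q^*)\ \text{ for }c\in\CC^* .
\]
\end{theorem}

\begin{proof}
Take $\rho\le\varepsilon$ as in Lemma~\ref{l:trap} and let $W=\{u:u_c=0\text{ for }c\in\CC^*\}$. By Lemma~\ref{l:stress}\eqref{i:uni}, if $\theta<T$ is close to $T$, then there are no stressed packings at times in $[\theta,T)$. The open set
\[
O=\{(q,v)\in Q_\theta^0\times V:|q-q^*|<\rho/2,\ |v|<1\}
\]
contains $(q^*,0)$. By Lemma~\ref{l:Liouville}, the regular states in $\phi_\theta^{-1}(O)$ form a set of positive measure.

Consider the motion of such a state after time $\theta$. As long as $x(t)=q(t)-q^*$ satisfies $|x(t)|\le\rho$, Lemma~\ref{l:trap} shows that $t\le T$, that $|x-\Pi_Wx|\le C(T-t)$, and that all collisions occur on bonds in $\CC^*$. These collisions do not change $\Pi_Wv$. Hence
\[
|x(t)|\le\rho/2+(1+C)(T-\theta),
\]
where $C$ depends only on $(T,q^*)$. The right side is smaller than $\rho$ if $\theta$ was chosen close enough to $T$. Thus the motion never leaves the ball $|x|\le\rho$, and its lifetime lies in $(\theta,T]$. By Theorem~\ref{th:conv} the lifetime equals $T$. Lemma~\ref{l:trap} with $t=T$ gives the stated properties of the limit.
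\end{proof}

\begin{corollary}\label{c:densest}
Suppose that $Q_t\ne\emptyset$ for some $t>0$, and let $T_{\max}$ be the largest such $t$. Then the regular initial states with lifetime $T_{\max}$ form a set of positive measure.
\end{corollary}

\begin{proof}
Choose $\theta\in(0,T_{\max})$ such that there are no stressed packings at times in $[\theta,T_{\max})$. The open set $Q_\theta^0$ contains $Q_{T_{\max}}$, so $\mathcal{D}_\theta$ has positive measure by Lemma~\ref{l:Liouville}. By Theorem~\ref{th:conv}, every regular state in $\mathcal{D}_\theta$ has lifetime $T_{\max}$.
\end{proof}

\section{Hard balls on a torus and in a polytope}\label{s:4}

\subsection{The configuration space}

We return to the system described in the Introduction. Let $V=(\R^d)^N$, $d\ge1$, with the inner product $\langle u,u'\rangle=\sum_im_i\,u_i\cdot u_i'$.

For $N\ge2$ balls on a flat torus $\R^d/\Lambda$ we take $D=V$ and $L=\Lambda^N$. The bonds are the triples $c=(i,j,\lambda)$ with $i<j$ and $\lambda\in\Lambda$, and
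\[
\ell_c(q)=q_i-q_j-\lambda,\quad\sigma_c(t)=r_i(t)+r_j(t).
\]
We impose no condition between a ball and its own translates. Such a condition does not involve the centres, and it holds as long as the diameters do not exceed the length of the shortest nonzero vector of $\Lambda$.

For $N\ge1$ balls in a compact convex polytope $\Omega\subset\R^d$ with nonempty interior we take $D=\Omega^N$. There is a bond as above, with $\lambda=0$, for each pair $i<j$. There is also a bond for each ball $i$ and each facet of $\Omega$. For it, $\sigma_c=r_i$, and $\ell_c(q)$ is the difference between $q_i$ and its orthogonal projection onto the hyperplane of the facet.

In both cases \eqref{e:coll} is the collision rule of the algorithm, and conditions \eqref{a:fin}--\eqref{a:empty} of Assumption~\ref{a:main} are clear. To check \eqref{a:trans}, note that $\nu_c$ has nonzero components exactly at the balls involved in $c$. So if two contacts satisfy $\nu_c/\gamma_c=\nu_{c'}/\gamma_{c'}$, then they involve the same balls and $\nn_c=\nn_{c'}$. For a pair of balls this gives $\ell_c(q)=\ell_{c'}(q)$, and for one ball it gives two facets with the same inner normal. In either case $c=c'$.

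\subsection{Jamming}

Condition \eqref{d:jam} says that if velocities $u_i$ create no overlap to first order, then touching balls have equal velocities, and a ball which touches a wall moves parallel to it. By Lemma~\ref{l:trap}, no small displacement of a jammed packing opens a contact or makes room for larger balls. It can only translate the \emph{clusters}, that is, the connected components of the contact graph. Thus, once the rattlers are removed, the packing is collectively jammed in the sense of \cite{TS01}. Theorems~\ref{th:conv}, \ref{th:ae} and~\ref{th:converse} and Corollary~\ref{c:densest} now give our main result.

\begin{theorem}\label{th:balls}
Consider the Lubachevsky--Stillinger dynamics on a flat torus or in a convex polytope, with arbitrary positive masses and growth rates. Let the initial state be random, with an absolutely continuous law on $Q_0^0\times V$.
\begin{enumerate}[\upshape(i)]
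\item With probability one the motion is regular, and as $t\uparrow T$ the balls converge at the rate $O(T-t)$ to a jammed packing.
\item Suppose that the law has an almost everywhere positive density. Then every jammed packing is obtained with positive probability, up to arbitrarily small translations of its clusters and rattlers. Moreover, with positive probability $T$ is the largest time at which the balls fit into the container.
\end{enumerate}
\end{theorem}

In particular, packings with too few contacts, such as those observed in \cite{DTS} for a modified dynamics, have probability zero.

\begin{corollary}\label{c:count}
On a torus, for almost every initial state, each ball of the limit packing has either no contact or at least $d+1$ contacts, and each cluster of $k\ge2$ balls has at least $d(k-1)+1$ contacts.
\end{corollary}

\begin{proof}
If a system of homogeneous linear inequalities on a space of dimension $n\ge1$ has only the zero solution, then it consists of at least $n+1$ inequalities. By \eqref{d:jam} this applies to the velocities of one ball which has a contact, and to the velocities of one cluster modulo translations.
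\end{proof}

\begin{remar}\end{remar}
\begin{remark}\label{r:scope}
The initial radii in Theorem~\ref{th:balls} are arbitrary. Hence the dynamics may be preceded by any protocol which delivers a state with an absolutely continuous law. One may also, at any moment, multiply all velocities and all growth rates by a common positive factor, since this only changes the unit of time. Rescaling the velocities alone is different, see Example~\ref{ex:thermostat}. The theorem concerns the limit $t\uparrow T$. It does not bound the number of collisions that a run spends near a saddle, so it is compatible with the failures found in \cite{AZHT} at finite pressure. Curved containers and deformable periodic cells are not covered.
\end{remark}

\subsection{The free-volume law}

Consider balls on a torus which grow from points, so that $r_i(t)=a_it$ and the packing fraction $\varphi(t)$ is proportional to $t^d$. In molecular dynamics the reduced pressure over a time interval $(t,t+h]$ is measured by the virial formula
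\[
Z(t,h)=1+\Big(2\int_t^{t+h}E(t')\,dt'\Big)^{-1}\sum_{t<t_j\le t+h}\sigma_{c_j}(t_j)J_j .
\]

\begin{corollary}\label{c:pressure}
Along every regular motion,
\[
Z(t,h)\sim\frac{d}{1-\varphi(t)/\varphi(T)}
\]
as $t\uparrow T$, provided that $h/(T-t)\to0$ and $h/(T-t)^2\to\infty$.
\end{corollary}

\begin{proof}
We have $\sigma_c(t)=\gamma_ct$. By \eqref{e:energy} and \eqref{e:rates},
\[
\sum_{t<t_j\le t+h}\sigma_{c_j}(t_j)J_j\sim T\big(E(t+h)-E(t)\big)\sim\frac{2T\EE h}{s^3},\quad\int_t^{t+h}E(t')\,dt'\sim\frac{\EE h}{s^2}.
\]
Thus $Z(t,h)\sim T/s$, while $1-\varphi(t)/\varphi(T)\sim d\cdot s/T$.
\end{proof}

This is the law of Salsburg and Wood \cite{SW}, obtained here for individual trajectories. Similarly, if the stress of the limit packing is unique up to a factor, then by Theorem~\ref{th:conv} the normalized collision impulses converge to it.

\section{Examples}\label{s:5}

In the following examples the balls have equal masses and diameter $t$.

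\begin{example}[Two discs on the square torus]\label{ex:two}
Let $d=N=2$ and $\Lambda=\mathbb{Z}^2$. A packing is stressed when $q_1-q_2$ lies in the convex hull of the lattice points at distance $T$ from it. Modulo $\Lambda$, this happens for $T=1/2$ at the points $(1/2,0)$ and $(0,1/2)$, and for $T=1/\sqrt2$ at the point $(1/2,1/2)$. Only the last packing is jammed. So almost every motion has lifetime $1/\sqrt2$.

Now suppose that the centres and the velocities lie on a horizontal line, and write $q_1-q_2=(\xi,0)$ with $0<\xi(0)<1$. Then $\xi$ bounces between the ends of the interval $[t,1-t]$. The quantity $\xi-1/2+(1/2-t)\dot\xi$ is constant between collisions and changes sign at each collision. If it is nonzero, then no free flight reaches the double contact at time $1/2$. No collision is grazing, since the gaps are affine in $t$ between collisions. Hence the motion is regular and ends at the saddle $(1/2,0)$. The exceptional set in Theorem~\ref{th:ae} therefore cannot be removed, even among regular motions.
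\end{example}

\begin{example}[Square grids]
Let $N=k^2$ discs, $k\ge2$, form a square grid with spacing $1/k$, and let $T=1/k$. On the torus $\R^2/\mathbb{Z}^2$ this packing is stressed, and no single disc can move. It is not jammed, because a row can slide horizontally. Hence the algorithm produces it with probability zero.

In the unit square each row is a straight chain from wall to wall. The inequalities in \eqref{d:jam} force the horizontal velocities in each row to vanish, and likewise the vertical velocities in each column. So the grid is jammed. For an initial law with a positive density it is produced with positive probability, for every $k$.
\end{example}

\begin{example}[Dynamics with bounded speed]\label{ex:thermostat}
Let $(T,q^*)$ be any stressed packing. Multiplying \eqref{e:second} by a stress and summing over the contacts, we obtain
\[
t-T\le C|q-q^*|^2\quad\text{for all }t\ge0\text{ and }q\in Q_t .
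\]
Let $q(t)\in Q_t$ be any curve with speed at most $K$ such that $|q(T-\varepsilon)-q^*|<\varepsilon$. For $t\in[T-\varepsilon,T+\varepsilon]$ we have $|q(t)-q^*|\le(1+2K)\varepsilon$, and so $t-T\le C(1+2K)^2\varepsilon^2$. If $\varepsilon$ is small, then the curve cannot be continued beyond time $T+O(\varepsilon^2)$, and it ends within $O(\varepsilon)$ of $q^*$.

Near the saddle of Example~\ref{ex:two} there is no jammed packing. Hence any thermostat which keeps the speed below $K$, at a fixed growth rate, makes the algorithm stall without jamming for an open set of configurations at time $T-\varepsilon$. This is consistent with the observations in \cite{DTS}. It also shows that the unbounded heating caused by the rule \eqref{e:LS} is necessary for Theorem~\ref{th:balls}.
\end{example}

\end{document}
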